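\documentclass[12pt]{amsart}
\usepackage{amssymb,a4wide}
\newtheorem{thrm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}[lem]{Corollary}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}
\newcommand{\ve}{\varepsilon}
\newcommand{\wt}{\widetilde}
\allowdisplaybreaks

\begin{document}

\title{Triple Jordan systems and the general integrable system of mKdV weight}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
All integrable polynomial multi-component systems $U_t=U_{xxx}+\cdots$ with the scaling
of the modified Korteweg--de Vries equation are found. They are in one-to-one
correspondence with triple Jordan systems carrying two compatible bilinear operations.
One non-degenerate symmetry of any order $m\ge2$, $m\ne3$, implies symmetries of all odd orders.
\end{abstract}
\maketitle

\section{Introduction.}

Svinolupov discovered that, for several classes of polynomial evolution systems, the
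integrability conditions are the defining identities of familiar non-associative structures.
Multi-component Burgers equations correspond to left-symmetric algebras \cite{sv1}, KdV and
potential KdV equations to Jordan algebras \cite{sv2}, and mKdV equations to triple Jordan
systems \cite{sv3}. The last correspondence was proved by Shestakov and Sokolov. Below,
$U(x,t)$ takes values in a finite-dimensional complex vector space $V$, and $U_i=\partial_x^iU$.

\begin{thrm}[{\cite[Theorems 3 and 4]{ss1}, \cite[Theorems 4 and 5]{ss2}}]\label{old}
The system $U_t=U_3+3B(U,U_1,U)$ has a homogeneous symmetry $U_\tau=U_5+\cdots$ iff
$B(X,Y,X)=\{X,X,Y\}$ for a triple Jordan system $\{\cdot,\cdot,\cdot\}$.
\end{thrm}

In \cite{ss2} the same authors considered the wider class
\begin{equation}\label{pair}
U_t=U_3+3A(U,U_2)+3B(U,U_1,U).
\end{equation}
Assuming that $A$ is skew-symmetric, they showed that a fifth order symmetry exists iff $B$ is
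built from $A$ and a triple Jordan system, subject to two compatibility identities. This is the
most general result of this kind known to us. Complete lists are also available under
additional structural assumptions, for instance for one unknown in an associative algebra
\cite{ow} and for one scalar and one vector unknown \cite{tw}.

The mKdV, potential KdV and third order Burgers equations share the same scaling: if $U_i$ has
weight $i+1$, then the right hand side has weight $4$. The general system with this property and
with linear part $U_3$ is
\begin{equation}\label{gen}
U_t=U_3+A_1(U,U_2)+A_2(U_1,U_1)+B(U,U_1,U)+C(U,U,U,U),
\end{equation}
where $A_1,A_2,B,C$ are arbitrary multilinear operations on $V$.

In this paper we solve the integrability problem for the whole class \eqref{gen}. We impose no
restriction on the operations or on $\dim V$, and we do not prescribe the order of the symmetry.
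Theorem \ref{main} shows that integrable systems are given by one explicit formula in terms of a
triple Jordan system and two bilinear operations, related by seven identities. Each of them has
commuting symmetries of all odd orders. Theorem \ref{subst} links each of them to a Jordan mKdV
system by an explicit substitution. As in \cite{ss1,ss2}, the answer is a set of identities; we do
not list all simple structures that satisfy them.

Instead of expanding the compatibility condition, we study the poles of formal multi-wave
solutions. Such series go back to Rosales \cite{ros}, and the link between integrability and the
absence of resonances goes back to Zakharov and Schulman \cite{zs}. Our use of symbols and of
divisibility follows Sanders and Wang \cite{sw}. The residue recursion is analogous to the one
used for tree amplitudes in \cite{gab}. Changes of gauge of the type we need appear in the work
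of Golubchik and Sokolov \cite{gs}. The only earlier classification result on which the proof
depends is the ``if'' part of Theorem \ref{old}.

Section 2 contains the theorems and their proofs. In Section 3 we discuss irreducible systems and
give examples.

\section{Systems of mKdV weight.}

\subsection{Main results.}
A symmetry of \eqref{gen} is a polynomial equation $U_\tau=F(U,U_1,\dots)$ whose flow commutes
with that of \eqref{gen}. The components of a symmetry of fixed weight are symmetries, so we
consider only symmetries of the form
\begin{equation}\label{sym}
U_\tau=F=\Lambda U_m+(\text{nonlinear terms of weight }m+1).
\end{equation}
We call $m$ the order. The symmetry is \emph{non-degenerate} if the constant matrix $\Lambda$ is
invertible and diagonalizable, for example if $\Lambda=1$.

Consider three operations on $V$: a triple product $\{X,Y,Z\}=\{Z,Y,X\}$, an arbitrary product
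$X*Y$, and a commutative product $X\circ Y$. Define the operators
\begin{align*}
a(X)Z&=X*Z,\qquad L(X,Y)Z=\{X,Y,Z\},\\
\Gamma(X,Y)&=a(X*Y-Y*X)-[a(X),a(Y)],\\
\Omega(X,Y)&=\Gamma(X,Y)-L(X,Y)+L(Y,X),\\
N(X,Y)Z&=(Z*X)\circ Y+X\circ(Z*Y)-Z*(X\circ Y)-Z\circ(X\circ Y).
\end{align*}
For an operator $A$ and an operator-valued bilinear map $\Phi$ we put
$$(A\cdot\Phi)(X,Y)=[A,\Phi(X,Y)]-\Phi(AX,Y)-\Phi(X,AY).$$
We say that $A$ is a derivation (upper sign) or an antiderivation (lower sign) of the triple
product if
$$A\{X,Y,Z\}=\{AX,Y,Z\}\pm\{X,AY,Z\}+\{X,Y,AZ\}.$$
The triple product is Jordan if
\begin{equation}\label{jor}
L(P,Q)\{X,Y,Z\}=\{L(P,Q)X,Y,Z\}-\{X,L(Q,P)Y,Z\}+\{X,Y,L(P,Q)Z\}.
\end{equation}

We call the three operations \emph{admissible} if the triple product is Jordan and, for all
$X,Y,Z$,
\begin{itemize}
\item[(a)] $(X\circ Y)*Z=0$;
\item[(b)] $a(X)$ is a derivation of the triple product;
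\item[(c)] $N(X,Y)$ is an antiderivation of the triple product;
\item[(d)] $\{X,Y,X\}\circ Y=X\circ\{Y,X,Y\}$;
\item[(e)] $\Gamma(X,\{X,X,X\})=0$;
\item[(f)] $(a(Z)\cdot\Gamma)(X,Y)+a(\Omega(X,Y)Z)=0$;
\item[(g)] $(a(Z)\cdot N)(X,Y)+N(X\circ Y,Z)+L(X\circ Y,Z)+L(Z,X\circ Y)=0$.
\end{itemize}

Let $D$ be the total $x$-derivative. Extend $\nabla=D-a(U)$ from vectors to all tensors by the
Leibniz rule. Put $\mu(X,Y)=X\circ Y$, $\mu'=\nabla\mu$ and $\mu''=\nabla\mu'$. Thus
$\mu'(X,Y)=(U*X)\circ Y+X\circ(U*Y)-U*(X\circ Y)$. With any three operations we associate the
system
\begin{equation}\label{E}
\begin{split}
U_t={}&\nabla^3U+\sigma U-3\{U,U,W\}-\tfrac32\,W\circ W\\
&-\tfrac34\,U\circ\{U,U,U\}-3\mu'(U,W)-\tfrac32\,\mu''(U,U),
\end{split}
\end{equation}
where
$$W=\nabla U-\tfrac12\,U\circ U,\qquad
\sigma=a\big(\nabla^2U-\mu'(U,U)-\{U,U,U\}\big)-\Gamma(U,W).$$

\begin{lem}\label{normal}
Every system \eqref{gen} can be written in exactly one way as a system \eqref{E} with an extra
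term $C_0(U,U,U,U)$ on the right hand side, where $C_0$ is symmetric.
\end{lem}

\begin{proof}
The quadratic part of \eqref{E} is $-3D(U*U_1)-\frac32U_1\circ U_1$. Hence
$$A_1(X,Y)=-3X*Y,\qquad A_2(X,X)=-3X*X-\tfrac32X\circ X,$$
which determines $*$ and $\circ$. The cubic part is $-3\{U,U,U_1\}$ plus an expression in $*$ and
$\circ$. So $B$ determines $\{X,X,Y\}=b(X,Y,X)$, where $b$ is symmetric in its outer arguments. As
in \cite{ss1}, this equation has the unique solution $\{X,Y,Z\}=b(Y,Z,X)+b(Y,X,Z)-b(X,Y,Z)$.
Finally, $C$ determines $C_0$.
\end{proof}

\begin{thrm}\label{main}
For a system \eqref{gen} the following conditions are equivalent.
\begin{itemize}
\item[(i)] It has a non-degenerate symmetry of some order $m\ge2$, $m\ne3$.
\item[(ii)] It has pairwise commuting symmetries $U_\tau=U_m+\cdots$ of all odd orders $m$.
\item[(iii)] It has the form \eqref{E} with admissible operations.
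\end{itemize}
The operations in {\rm(iii)} are uniquely determined by the system.
\end{thrm}

To describe the substitution, write $X\odot Y$ for the product in $\mathrm{Sym}^2V$. For admissible
operations, let $\Sigma$ be the quotient of $\mathrm{Sym}^2V$ by the span of the elements
\begin{equation}\label{rel}
\{X,Y,X\}\odot Y-X\odot\{Y,X,Y\}.
\end{equation}
Derivations and automorphisms of the triple product act on $\Sigma$. By (d), the formula
$\mu(X\odot Y)=X\circ Y$ defines a map $\Sigma\to V$.

\begin{thrm}\label{subst}
Let the operations be admissible, and let $w$ be a smooth solution of the Jordan mKdV system
\begin{equation}\label{J}
w_t=w_3-3\{w,w,w_1\}.
\end{equation}
For an automorphism $h(x,t)$ of the triple product and for $\Theta(x,t)\in\Sigma$ put
$$v=hw,\quad \nabla=D-a(v),\quad p=\nabla v,\quad
\sigma_0=a(\nabla p-\{v,v,v\})-\Gamma(v,p).$$
Then the equations
\begin{align}
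h_x&=a(v)h,&\nabla\Theta&=\tfrac12\,v\odot v,\label{xeq}\\
h_t&=\sigma_0h,&\Theta_t&=\sigma_0\Theta+v\odot\nabla p-\tfrac12\,p\odot p
-\tfrac34\,v\odot\{v,v,v\}\label{teq}
\end{align}
are compatible, and $\wt U=v+\mu(\Theta)$ is a solution of \eqref{E}.
\end{thrm}

In the simplest scalar case this is the Miura substitution $\wt U_x=w_x+w^2$. The rest of the
section is devoted to the proof of the two theorems.

\subsection{Formal solutions.}
Take vectors $X_1,\dots,X_n\in V$, independent variables $\xi_1,\dots,\xi_n$, and commuting symbols
$\ve_1,\dots,\ve_n$ such that
$$\ve_i^2=0,\qquad D\ve_i=\xi_i\ve_i,\qquad \partial_t\ve_i=\xi_i^3\ve_i .$$
We call the pair $(X_i,\xi_i)$ a \emph{wave}. For $S\subset\{1,\dots,n\}$ put
$$\ve_S=\prod_{i\in S}\ve_i,\qquad \xi_S=\sum_{i\in S}\xi_i,\qquad
G(S)=\xi_S^3-\sum_{i\in S}\xi_i^3 .$$
We consider sums $\sum f(S)\ve_S$ with coefficients rational in the $\xi_i$, and give $\ve_S$ the
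degree $|S|$. We have
$$G(1,2)=3\xi_1\xi_2(\xi_1+\xi_2),\qquad G(1,2,3)=3(\xi_1+\xi_2)(\xi_1+\xi_3)(\xi_2+\xi_3).$$
For $n\ge4$ the cubic $G(1,\dots,n)=3s\xi_n^2+3s^2\xi_n+G(1,\dots,n-1)$, where
$s=\xi_1+\dots+\xi_{n-1}$, is irreducible by the Eisenstein criterion with the prime $s$.

System \eqref{gen} has a unique \emph{formal solution} $U=\sum_{S\ne\emptyset}J(S)\ve_S$ with
$J(\{i\})=X_i$. Indeed, it is equivalent to the recursion
\begin{equation}\label{rec}
-G(S)J(S)=\text{coefficient of $\ve_S$ in the nonlinear part of \eqref{gen}}.
\end{equation}
The right hand side is built from products of coefficients $J(S')$ over disjoint proper subsets of
$S$. The coefficient $J(S)$ is a symmetric function of the waves in $S$, linear in each $X_i$ and
homogeneous of degree $1-|S|$ in the $\xi_i$. For example,
\begin{equation}\label{J2}
J(X,\xi;Y,\eta)=\frac{X*Y}{\xi}+\frac{Y*X}{\eta}+\frac{X\circ Y}{\xi+\eta}.
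\end{equation}

If the lowest terms of a differential polynomial $F$ have degree $n$, then the coefficient of
$\ve_1\cdots\ve_n$ in $F[U]$ is the \emph{symbol} of these terms. Taking symbols identifies
differential polynomials of degree $n$ with symmetric functions of $n$ waves that are linear in the
$X_i$ and polynomial in the $\xi_i$. In particular, a polynomial that vanishes on all formal
solutions is zero.

We call a coefficient $f(S)$ \emph{tame} if it becomes a polynomial after multiplication by
$$\prod_{i\in S}\xi_i\prod_{i,j\in S,\ i<j}(\xi_i+\xi_j).$$
A product of tame coefficients over disjoint sets is tame.

We shall often use the following observation. A solution $\sum\psi(S)\ve_S$ of the system linearized
at $U$ is determined by $\psi(\emptyset)$ and the $\psi(\{j\})$, because $G(S)\neq0$ for $|S|\ge2$.
For a rational operator-valued function $A(\zeta)$ put
$$\delta_AJ(S)=\sum_{j\in S}J(S)\big|_{X_j\mapsto A(\xi_j)X_j}.$$
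Then $\sum\delta_AJ(S)\ve_S$ is the solution of the linearized system with $\psi(\emptyset)=0$ and
$\psi(\{j\})=A(\xi_j)X_j$.

\subsection{The substitution.}
In this subsection we assume (a). Let $w$ be the formal solution of \eqref{J}. Since $D$ is invertible
on sums without constant term, equations \eqref{xeq} define unique formal sums $h=1+\cdots$, $v=hw$
and $\Theta=hD^{-1}(\frac12w\odot w)$. If the operations are not known to be admissible, we take
$\Theta$ in $\mathrm{Sym}^2V$. Write $\wt U=v+\mu(\Theta)=\sum\wt J(S)\ve_S$.

\begin{lem}\label{time}
If the operations are admissible, then these sums satisfy \eqref{teq} and
\begin{equation}\label{vt}
v_t=\sigma_0v+\nabla^2p-3\{v,v,p\}.
\end{equation}
Under assumption {\rm(a)} alone, the equations for $v_t$ and $\Theta_t$ hold modulo terms of degree
at least $4$.
\end{lem}

\begin{proof}
Suppose that the operations are admissible. By (b), $h$ is an automorphism of the triple product. Put
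$\sigma_1=h_th^{-1}$. Since $\nabla=hDh^{-1}$, we have
$$v_t=\sigma_1v+\nabla^2p-3\{v,v,p\},\qquad \nabla\sigma_1=a(v_t).$$
Let $P=\nabla p-\{v,v,v\}$. Using (b), the definition of $\Gamma$, and (f), we find
\begin{align*}
\nabla^2p-3\{v,v,p\}&=\nabla P+\big(L(v,p)-L(p,v)\big)v,\\
\nabla\big(a(P)\big)&=a(\nabla P+P*v)+\Gamma(v,P),\\
\nabla\big(\Gamma(v,p)\big)&=\Gamma(v,\nabla p)+a(\Omega(v,p)v).
\end{align*}
Subtracting the last two relations and using (e), we get
\begin{equation}\label{flat}
\nabla\sigma_0=a\big(\sigma_0v+\nabla^2p-3\{v,v,p\}\big).
\end{equation}
Hence $\nabla(\sigma_1-\sigma_0)=a((\sigma_1-\sigma_0)v)$. The lowest term of $\sigma_1-\sigma_0$ is
therefore annihilated by $D$, and so $\sigma_1=\sigma_0$.

Linearizing \eqref{rel} in $X$ at $X=Y=w$, we obtain
$D(w\odot\{w,w,w\})=4\,w\odot\{w,w,w_1\}$ in $\Sigma$. Thus
\begin{equation}\label{cons}
\big(\tfrac12\,w\odot w\big)_t
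=D\big(w\odot w_2-\tfrac12\,w_1\odot w_1-\tfrac34\,w\odot\{w,w,w\}\big),
\end{equation}
which gives the equation for $\Theta_t$.

The identities used above affect only terms of degree at least $3$ in the equations for $\sigma_0$
and $\sigma_1$, and only terms of degree at least $4$ in those for $v$ and $\Theta$. This proves the
last assertion.
\end{proof}

Now regard $v,v_1,v_2,\dots$ and $\Theta$ as independent variables, and define $D\Theta$, $\Theta_t$
and $v_t$ by \eqref{xeq}, \eqref{teq} and \eqref{vt}. Give $\Theta$ weight $1$ and degree $2$. Let $K$
be the right hand side of \eqref{E}. Then
$$\Delta=\wt U_t-K[\wt U]$$
is a polynomial of weight $4$ in these variables.

\begin{lem}\label{defect}
The polynomial $\Delta$ vanishes at $\Theta=0$ and has no terms of degree less than $4$.
\end{lem}

\begin{proof}
By (a) we have $a(\wt U)=a(v)$, so the two meanings of $\nabla$ agree. Differentiating $\wt U$ and
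then putting $\Theta=0$, we obtain
\begin{gather*}
\wt U=v,\qquad \nabla\wt U=p+\tfrac12v\circ v,\qquad
\nabla^2\wt U=\nabla p+v\circ p+\mu'(v,v),\\
\nabla^3\wt U=\nabla^2p+p\circ p+v\circ\nabla p+3\mu'(v,p)+\tfrac32\mu''(v,v).
\end{gather*}
Hence, at $\Theta=0$, we have $W=p$, $\sigma=\sigma_0$ and
$$K[\wt U]=\sigma_0v+\nabla^2p-3\{v,v,p\}+v\circ\nabla p-\tfrac12p\circ p
-\tfrac34v\circ\{v,v,v\}=\wt U_t .$$
A term of weight $4$ and degree less than $4$ that contains $\Theta$ is bilinear in $\Theta$ and
$v_2$. Both $\wt U_t$ and $\wt U_3$ contain such a term, equal to $\mu(a(v_2)\Theta)$. By (a), the
nonlinear part of $K$ contains none.
\end{proof}

By Lemmas \ref{normal}, \ref{time} and \ref{defect}, $J(S)=\wt J(S)$ for $|S|\le3$ for every system
\eqref{gen} satisfying (a). Put
\begin{gather*}
E(X,Y)Z=(Z*X)\circ Y+X\circ(Z*Y),\qquad M(X)Z=Z*X+Z\circ X,\\
T(X,Y)=a(X*Y)+a(Y)a(X).
\end{gather*}
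Note that $N(X,Y)=E(X,Y)-M(X\circ Y)$ and $\Gamma(X,Y)=T(X,Y)-T(Y,X)$. The first coefficients of $h$
and $\Theta$ are
\begin{equation}\label{low}
\begin{gathered}
h(X,\xi)=\frac{a(X)}\xi,\qquad
h(X,\xi;Y,\eta)=\frac1{\xi+\eta}\Big(\frac{T(X,Y)}\xi+\frac{T(Y,X)}\eta\Big),\\
\Theta(X,\xi;Y,\eta)=\frac{X\odot Y}{\xi+\eta}.
\end{gathered}
\end{equation}
It follows that
\begin{equation}\label{J3}
J(X,\xi;Y,\eta;Z,\zeta)=\sum_{\rm cyc}\Big(\frac{\{X,Y,Z\}}{(\xi+\eta)(\eta+\zeta)}
+\frac{E(X,Y)Z}{(\xi+\eta)\zeta}\Big)+\sum_{\rm perm}\frac{T(X,Y)Z}{\xi(\xi+\eta)} .
\end{equation}
The sums run over the cyclic permutations and over all permutations of the three waves. The first
term is the coefficient of $w$, found from \eqref{rec}.

\subsection{Residues and symmetries.}
For a linear form $\ell$ we write $\Res_\ell f=(\ell f)|_{\ell=0}$. By \eqref{J3},
$\Res_{\xi+\eta}J(X,\xi;Y,\eta;Z,\zeta)=\rho_{XY}(\xi,\zeta)Z$, where
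\begin{equation}\label{r}
\begin{gathered}
\rho_{XY}(\xi,\zeta)=r_{XY}(\xi,\zeta)+\frac{M(X\circ Y)}\zeta,\\
r_{XY}(\xi,\zeta)=\frac{L(X,Y)}{\zeta-\xi}+\frac{L(Y,X)}{\zeta+\xi}
+\frac{\Gamma(X,Y)}\xi+\frac{N(X,Y)}\zeta .
\end{gathered}
\end{equation}
From now on we abbreviate $r(\zeta)=r_{XY}(\xi,\zeta)$ and $c=X\circ Y$.

\begin{lem}\label{res}
Assume {\rm(a)}. The coefficients $J$ have at most simple poles along $\xi=0$ and $\xi+\eta=0$. For any
set $S$ of further waves,
\begin{align}
\Res_\xi J(X,\xi;S)&=\delta_{a(X)}J(S),\label{R1}\\
\Res_{\xi+\eta}J(X,\xi;Y,\eta;S)&=J(c,0;S)+\delta_rJ(S).\label{R2}
\end{align}
\end{lem}

\begin{proof}
A cubic $G$ vanishes identically on one of these hyperplanes only if it involves at most three waves.
For such sets the poles are simple by \eqref{J2} and \eqref{J3}. In each product in \eqref{rec}, at most
one factor is singular on the hyperplane. Hence all the poles are simple.

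Let $U'$ be the formal solution without the wave $(X,\xi)$. The part of $U$ containing this wave solves
the system linearized at $U'$, and so does its residue at $\xi=0$. By \eqref{J2}, the residue has
$\psi(\emptyset)=0$ and $\psi(\{j\})=X*X_j$. This proves \eqref{R1}. Since $a(c)=0$, it also shows that
$J(c,0;S)$ is well defined. The sum $\sum J(c,0;S)\ve_S$ solves the linearized system with
$\psi(\emptyset)=c$ and $\psi(\{j\})=M(c)X_j/\xi_j$.

The part of $U$ containing both $(X,\xi)$ and $(Y,\eta)$ solves the linearized system with a source term
that is regular at $\xi+\eta=0$. Its residue solves the homogeneous linearized system with
$\psi(\emptyset)=c$ and $\psi(\{j\})=\rho_{XY}(\xi,\xi_j)X_j$. Now \eqref{R2} follows from \eqref{r}.
\end{proof}

\begin{lem}\label{tame}
Condition {\rm(i)} of Theorem \ref{main} implies that {\rm(a)} holds and that all $J(S)$ are tame.
\end{lem}

\begin{proof}
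For a symmetry \eqref{sym}, the sum $F[U]$ solves the linearized system. Hence
\begin{equation}\label{FU}
F[U]=\sum\delta_{\zeta^m\Lambda}J(S)\,\ve_S .
\end{equation}
Let each $X_j$ be an eigenvector of $\Lambda$ with eigenvalue $\lambda_j$. Then
\begin{equation}\label{Frec}
\Big(\sum_{j\in S}\lambda_j\xi_j^m-\xi_S^m\Lambda\Big)J(S)
=\text{coefficient of $\ve_S$ in the nonlinear part of }F[U].
\end{equation}

For two waves the right hand side is a polynomial $F_2(X,\xi;Y,\eta)$. The residues of the left hand
side at $\xi=0$ and $\xi+\eta=0$ must therefore vanish. By \eqref{J2}, this gives
$$\Lambda(X*Y)=\lambda_2\,X*Y,\qquad (\lambda_1+(-1)^m\lambda_2)\,X\circ Y=0.$$
Moreover, the component of $F_2(X,0;Y,\eta)$ in the $\lambda_2$-eigenspace is
$-m\lambda_2\eta^{m-1}X*Y$.

Suppose that $c*Z\neq0$ for some eigenvectors $X,Y,Z$. Take the waves $(X,\xi)$, $(Y,s-\xi)$,
$(Z,\zeta)$ and expand in $s$. By \eqref{rec},
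$$J=\frac{\zeta^2\,c*Z}{(\zeta^2-\xi^2)s^2}+O(s^{-1}).$$
Project \eqref{Frec} onto the $\lambda_3$-eigenspace. The factor on the left becomes
$$ms\big(\lambda_2(-\xi)^{m-1}-\lambda_3\zeta^{m-1}\big)+O(s^2),$$
and the right hand side becomes $-m\lambda_3\zeta^{m-1}s^{-1}\,c*Z+O(1)$. Comparing the coefficients of
$s^{-1}$, we get $\lambda_2\zeta^2(-\xi)^{m-1}=\lambda_3\xi^2\zeta^{m-1}$. This is impossible for $m\ne3$.
Thus (a) holds, and by \eqref{J2} and \eqref{J3} the coefficients with $|S|\le3$ are tame.

Let $S=\{1,\dots,n\}$ with $n\ge4$, and assume that all lower coefficients are tame. Consider the
component of $J(S)$ in an eigenspace with eigenvalue $\lambda_0$. By \eqref{rec} and \eqref{Frec}, it
becomes tame after multiplication by either of the polynomials $G(S)$ and
$\Phi=\sum\lambda_j\xi_j^m-\lambda_0\xi_S^m$. Since $G(S)$ is irreducible, it suffices to show that it
does not divide $\Phi$. This is clear for $m=2$.

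Suppose that $m\ge4$ and $\Phi=G\Psi$. Put $\xi_4=1$ and $\xi_j=0$ for $j>4$, and let
$s=\xi_1+\xi_2+\xi_3$. Comparing the constant and linear terms at $\xi_1=\xi_2=\xi_3=0$, we find
$\lambda_4=\lambda_0$ and $\Psi(0)=-m\lambda_0/3\neq0$. But on the plane $s=0$ we have
$G=-3\xi_1\xi_2\xi_3$, whereas $\Phi=\lambda_1\xi_1^m+\lambda_2\xi_2^m+\lambda_3\xi_3^m$ vanishes at the
origin to order at least $4$. This is a contradiction.
\end{proof}

\begin{lem}\label{hier}
If {\rm(a)} holds and all $J(S)$ are tame, then condition {\rm(ii)} of Theorem \ref{main} holds.
\end{lem}

\begin{proof}
Let $m$ be odd, and put $\partial_\tau\ve_i=\xi_i^m\ve_i$. Starting from $F=U_m$, suppose that we have
found a polynomial $F$ of weight $m+1$ such that $U_\tau-F[U]=\sum f(S)\ve_S$ has no terms of degree less
than $n$. The coefficients $f(S)$ are tame.

They also obey \eqref{R1} and \eqref{R2} with $f$ in place of $J$. For $F[U]$ this follows from the chain
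rule. For $U_\tau$ it holds because $\xi^m$ and $\xi^m+\eta^m$ vanish on the respective hyperplanes.

The right hand sides of these formulas contain fewer waves than the left hand sides, so all residues of
$f(1,\dots,n)$ vanish. Hence $f(1,\dots,n)$ is a polynomial of degree $m+1-n$. It is the symbol of a term
of degree $n$ and weight $m+1$, which we add to $F$. For $n>m+1$ this term is zero, so after finitely many
steps $U_\tau=F[U]$.

The derivations $\partial_\tau$ for different $m$ commute. Thus the commutator of any two of the flows
just constructed vanishes on all formal solutions, and so it is zero. For $m=3$ the flow is the system
itself.
\end{proof}

\subsection{Necessity of the identities.}
For a tame coefficient, the iterated residues considered below do not depend on the order in which they
are taken, since no third polar hyperplane contains the intersection of the two given ones. We now compute
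both orders from Lemma \ref{res}.

\begin{lem}\label{four}
Assume {\rm(a)}, and let $J=J(P,\omega;X,\xi;Y,\eta;Z,\zeta)$. Both iterated residues in the relation
$$\Res_\omega\Res_{\xi+\eta}J=\Res_{\xi+\eta}\Res_\omega J$$
exist. The relation holds for all $P,X,Y,Z$ iff {\rm(b)}, {\rm(f)} and {\rm(g)} hold.
\end{lem}

\begin{proof}
By \eqref{R1} and \eqref{r}, the right hand side equals
$(\rho_{P*X,Y}+\rho_{X,P*Y}+\rho_{XY}a(P))Z$, that is,
\begin{equation}\label{ordA}
\Big(a(P)r(\zeta)-(a(P)\cdot r)_{XY}+\frac{M(E(X,Y)P)+M(c)a(P)}\zeta\Big)Z .
\end{equation}
By \eqref{R2},
\begin{equation}\label{ordB}
\Res_{\xi+\eta}J=J(c,0;P,\omega;Z,\zeta)+J(r(\omega)P,\omega;Z,\zeta)+J(P,\omega;r(\zeta)Z,\zeta).
\end{equation}
Write $N=N(X,Y)$ and $\Omega=\Omega(X,Y)$, so that $r(\omega)=N/\omega+\Omega/\xi+O(\omega)$. By
\eqref{J2}, \eqref{J3} and (a), the polar parts at $\omega=0$ of the three terms in \eqref{ordB} are
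\begin{gather*}
\frac{(P*c)*Z}{\omega^2}
+\frac{\{P,c,Z\}+\{c,P,Z\}+E(c,P)Z+E(c,Z)P+T(P,Z)c}{\omega\zeta},\\
\frac{(NP)*Z}{\omega^2}+\frac{(\Omega P)*Z}{\omega\xi}+\frac{M(NP)Z}{\omega\zeta},
\qquad\text{and}\qquad \frac{a(P)r(\zeta)Z}{\omega}.
\end{gather*}
The definitions give
\begin{gather*}
NP+P*c+P\circ c=E(X,Y)P,\qquad E(c,P)=N(c,P)+M(P\circ c),\\
E(c,Z)P+T(P,Z)c=M(P*c)Z+M(c)a(P)Z .
\end{gather*}
The first of these relations, together with (a), shows that the double poles cancel. Using all three and
subtracting \eqref{ordA}, we find that the difference of the iterated residues is
$$\Big((a(P)\cdot r)_{XY}+\frac{a(\Omega P)}\xi+\frac{N(c,P)+L(c,P)+L(P,c)}\zeta\Big)Z .$$
By \eqref{r}, its coefficients at $1/(\zeta\mp\xi)$, $1/\xi$ and $1/\zeta$ vanish exactly when (b), (f)
and (g) hold, respectively.
\end{proof}

Next take five waves $(X,\xi)$, $(Y,\eta)$, $(P,\alpha)$, $(Q,\beta)$, $(Z,\zeta)$. Put
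$$\mathcal I=\Res_{\alpha+\beta}\Res_{\xi+\eta}J,\qquad
\mathcal I'=\Res_{\xi+\eta}\Res_{\alpha+\beta}J,$$
and write $r'(\zeta)=r_{PQ}(\alpha,\zeta)$ and $c'=P\circ Q$.

\begin{lem}\label{five}
Assume that {\rm(a)} holds and that $J(S)$ is tame for $|S|\le4$. Then {\rm(b)}, {\rm(d)}, {\rm(f)} and
{\rm(g)} hold, and $\mathcal I,\mathcal I'$ exist. Moreover,
$\Res_{\zeta-\xi}(\mathcal I-\mathcal I')$ vanishes identically iff \eqref{jor} and {\rm(c)} hold.
If $\mathcal I=\mathcal I'$, then {\rm(e)} holds.
\end{lem}

\begin{proof}
Identities (b), (f) and (g) follow from Lemma \ref{four}. By \eqref{R2},
\begin{equation}\label{I}
\mathcal I=\mathcal I_0+\big(\rho_{r(\alpha)P,\,Q}+\rho_{P,\,r(-\alpha)Q}+\rho_{PQ}\,r(\zeta)\big)Z .
\end{equation}
Here each $\rho$ is evaluated at $(\alpha,\zeta)$, and
$\mathcal I_0=\Res_{\alpha+\beta}J(c,0;P,\alpha;Q,\beta;Z,\zeta)$ does not depend on $\xi$. The expression
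for $\mathcal I'$ is obtained by exchanging the two pairs of waves. We denote its first term by
$\mathcal I_0'$.

From \eqref{I} we get
$$\Res_{\zeta-\xi}\mathcal I=\big(r'(\xi)+M(c')/\xi\big)\{X,Y,Z\}.$$
The function $J(c',\omega;X,\xi;Y,\eta;Z,\zeta)$ is tame and has no pole along $\omega=0$. So, in computing
$\Res_{\zeta-\xi}\mathcal I_0'$, we may take the residues first and put $\omega=0$ afterwards. In
\eqref{ordB}, with $c'$ in place of $P$, only the last term has a pole at $\zeta=\xi$. Hence
$\Res_{\zeta-\xi}\mathcal I'_0=M(c')\{X,Y,Z\}/\xi$, and
\begin{multline*}
\Res_{\zeta-\xi}(\mathcal I-\mathcal I')=r'(\xi)\{X,Y,Z\}-\{r'(\xi)X,Y,Z\}\\
-\{X,r'(-\xi)Y,Z\}-\{X,Y,r'(\xi)Z\}.
\end{multline*}
This is a combination of $1/(\xi\mp\alpha)$, $1/\alpha$ and $1/\xi$. The coefficients of $1/(\xi\mp\alpha)$
vanish iff \eqref{jor} holds. The coefficient of $1/\alpha$ is zero, since $\Gamma(P,Q)$ is a derivation by
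(b). The coefficient of $1/\xi$ vanishes iff (c) holds.

Now put $P=X$ and $Q=Y$. By \eqref{I},
$$\Res_{\alpha-\xi}\mathcal I=\big(\rho_{\{X,Y,X\},\,Y}-\rho_{X,\,\{Y,X,Y\}}\big)(\xi,\zeta)\,Z .$$
In this case $\mathcal I'$ is $\mathcal I$ with $\xi$ and $\alpha$ exchanged, so it has the opposite
residue. If $\mathcal I=\mathcal I'$, this residue is zero. Its coefficient at $1/\xi$ gives
$\Gamma(\{X,Y,X\},Y)=\Gamma(X,\{Y,X,Y\})$. Putting $Y=X$ and using the skew-symmetry of $\Gamma$, we
obtain (e).

Finally, omit the wave $(Z,\zeta)$. Then \eqref{I} is replaced by the sum of a term independent of $\xi$
and $(r(\alpha)P)\circ Q+P\circ(r(-\alpha)Q)$. The two iterated residues coincide, since the four-wave
coefficient is tame. The same argument at $\alpha=\xi$ now gives (d).
\end{proof}

\subsection{Sufficiency of the identities.}

\begin{lem}\label{suff}
If the operations are admissible, then $\Delta=0$, and all coefficients of the formal solution of
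\eqref{E} are tame.
\end{lem}

\begin{proof}
By Theorem \ref{old}, applied to the Jordan triple product $-\{\cdot,\cdot,\cdot\}$, system \eqref{J} has a
non-degenerate symmetry of order $5$. By Lemma \ref{tame}, all coefficients of $w$ are tame.

The coefficients of $h$, $v$ and $\Theta$ are tame as well. For $|S|\le2$ this follows from \eqref{low}.
Let $|S|\geq3$ and argue by induction. The coefficient $v(S)$ is tame because $v=hw$. By \eqref{xeq} and
\eqref{teq}, $h(S)$ and $\Theta(S)$ become tame after multiplication by either of the polynomials $\xi_S$
and $\sum_{i\in S}\xi_i^3$. These polynomials are coprime, so $h(S)$ and $\Theta(S)$ are tame. Thus all
$\wt J(S)$ are tame, and it remains to prove that $\Delta=0$.

Suppose that $\Delta\ne0$, and let $\Delta_n$ be its part of lowest degree. By Lemma \ref{defect}, $n\ge4$
and every term of $\Delta_n$ contains $\Theta$. Let $R$ be the coefficient of $\ve_1\cdots\ve_n$ in
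$\Delta_n$ after the substitution
$$v=\sum_iX_i\ve_i,\qquad \Theta=\sum_{i<j}\frac{X_i\odot X_j}{\xi_i+\xi_j}\,\ve_i\ve_j .$$
By \eqref{rec}, $J(S)=\wt J(S)$ for $|S|<n$, and for $n$ waves
$$J-\wt J=R/G .$$
Since $\Delta$ has weight $4$, we have $n\le8$. Below, $f$ and $g$ denote multilinear maps that are
symmetric in equal arguments. We show in each case that they vanish.

\smallskip
\emph{Case $n=4$.} Here $\Delta_4=f(\Theta,v,v_1)$. Use the waves of Lemma \ref{four}. Then
$$\Res_\omega\frac RG=0,\qquad
\Res_\omega\Res_{\xi+\eta}\frac RG=\frac{f(X\odot Y,P,Z)}{3\zeta}.$$
The two iterated residues agree for $J$ by Lemma \ref{four}, and for $\wt J$ by tameness. Hence $f=0$.

\smallskip
\emph{Case $n=5$.} Here $\Delta_5=f(\Theta,v,v,v)+g(\Theta,\Theta,v_1)$. Use the waves of Lemma
\ref{five}. On the hyperplane $\xi+\eta=0$ we have $G=3(\alpha+\beta)(\alpha+\zeta)(\beta+\zeta)$. If
$g\ne0$, then $\Res_{\xi+\eta}(R/G)$ has a double pole along $\alpha+\beta=0$ for suitable vectors. This
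is impossible by \eqref{R2} and tameness. So $g=0$. Since the iterated residues of $\wt J$ agree,
$$\mathcal I-\mathcal I'=\frac{2f(X\odot Y,P,Q,Z)}{\zeta^2-\alpha^2}
-\frac{2f(P\odot Q,X,Y,Z)}{\zeta^2-\xi^2}.$$
By Lemma \ref{five}, the residue of this expression at $\zeta=\xi$ is zero. Hence $f=0$.

\smallskip
\emph{Cases $n=6,7,8$.} Here $\Delta_n$ equals $f(\Theta,\Theta,v,v)$, $f(\Theta,\Theta,\Theta,v)$ or
$f(\Theta,\Theta,\Theta,\Theta)$, respectively. Put $k=n-4$ and $\ell_i=\xi_{2i-1}+\xi_{2i}$. By \eqref{R2}
and tameness, the function
$$\Res_{\ell_1}(J-\wt J)=\frac{\Res_{\ell_1}R}{G(3,\dots,n)}$$
has poles only on hyperplanes. The cubic $G(3,\dots,n)$ is irreducible, so it divides the polynomial
$$\Pi=\prod_{3\le i<j\le n}(\xi_i+\xi_j)\cdot\Res_{\ell_1}R .$$
Restrict to the subspace $\ell_2=\dots=\ell_k=0$, adding the equation $\xi_5=0$ if $n=6$. The cubic
vanishes on this subspace, and hence so does $\Pi$. On the other hand, the restriction of $\Pi$ is a
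non-zero polynomial times $f(X_1\odot X_2,X_3\odot X_4,\dots)$. Hence $f=0$.

\smallskip
In all cases $\Delta_n=0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The implication (ii)$\Rightarrow$(i) is trivial, and (iii)$\Rightarrow$(ii) follows from Lemmas \ref{suff}
and \ref{hier}.

Assume (i), and write the system as in Lemma \ref{normal}. By Lemma \ref{tame}, identity (a) holds and all
$J(S)$ are tame. Therefore $\mathcal I=\mathcal I'$, and the operations are admissible by Lemma
\ref{five}. By Lemma \ref{suff}, system \eqref{E} with the same operations also has tame coefficients. By
\eqref{rec}, the four-wave coefficients of the two systems differ by
$24\,C_0(X_1,X_2,X_3,X_4)/G(1,2,3,4)$. This function is tame only if $C_0=0$, which proves (iii).
Uniqueness follows from Lemma \ref{normal}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{subst}]
The operators $a(v)$ and $\sigma_0$ are derivations, so the equations for $h$ are equations on the
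automorphism group. Their compatibility condition is \eqref{flat}. The compatibility condition for
$h^{-1}\Theta$ is \eqref{cons}. These two relations were obtained by local computations, which remain valid
for smooth functions. Finally, $\wt U$ solves \eqref{E} because the polynomial $\Delta$ is zero.
\end{proof}

\section{Irreducible systems and examples.}

As in \cite{ss1}, a system is \emph{reducible} if it induces a system on $V/I$ for some subspace
$0\ne I\ne V$. By the proof of Lemma \ref{normal}, a system \eqref{E} induces a system on $V/I$ iff $I$ is
an ideal for all three operations. In particular, \eqref{E} is irreducible whenever its triple system is
simple.

For irreducible systems of the class studied in \cite{ss1}, no assumption on the leading matrix of the
symmetry is needed.

\begin{cor}
An irreducible system $U_t=U_3-3\{U,U,U_1\}$ has a non-zero symmetry \eqref{sym} of some order $m\ge2$,
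$m\ne3$, iff the triple product is Jordan.
\end{cor}

\begin{proof}
The ``if'' part is contained in Theorem \ref{old}. Conversely, let \eqref{sym} be a non-zero symmetry. By
\eqref{FU}, $\Lambda\ne0$. Since $*$ and $\circ$ vanish, the residue at $\xi+\eta=0$ of the three-wave
coefficient in \eqref{FU} gives
$$\xi^m\big(\rho_{\Lambda X,Y}+(-1)^m\rho_{X,\Lambda Y}\big)=\zeta^m[\Lambda,\rho_{XY}].$$
The function $(\zeta^2-\xi^2)\rho$ is linear in $\xi$ and $\zeta$, and $m\ge2$, so both sides vanish. Hence
$$\Lambda\{X,Y,Z\}=\{X,Y,\Lambda Z\}=\{\Lambda X,Y,Z\}=(-1)^{m+1}\{X,\Lambda Y,Z\}.$$
It follows that $\ker\Lambda$ and the eigenspaces of $\Lambda^2$ are ideals. Thus $\Lambda^2$ is a non-zero
scalar, the symmetry is non-degenerate, and Theorem \ref{main} applies.
\end{proof}

The first three items below show how the earlier classes fit into Theorem \ref{main}. In the last two,
apart from the scalar case, all three operations are non-zero and the triple system is simple. They give
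irreducible integrable systems outside the class \eqref{pair}.

\begin{enumerate}
\item If $*$ and $\circ$ vanish, admissibility is just the Jordan identity. The class \eqref{pair} is singled
out by $X\circ X=-2X*X$ and the vanishing of the quartic part. The case treated in \cite{ss2} is $\circ=0$.
Without this assumption, (a) becomes the identity noted in \cite[Remark 3.1]{ss2}.

\item Let $\circ$ and the triple product vanish. Then (f) is the only condition. It holds for left-symmetric
algebras, where $\Gamma=0$, and this gives the third order Burgers flows. In this case Theorem \ref{subst}
links the system to the linear equation $w_t=w_3$.

\item Let $(V,\circ)$ be a Jordan algebra, let $*$ vanish, and put
$$2\{X,Y,Z\}=(X\circ Y)\circ Z+X\circ(Y\circ Z)-Y\circ(X\circ Z).$$
Then \eqref{E} is the potential KdV system $U_t=U_3-\frac32U_1\circ U_1$.

\item Let $V$ be the space of $k\times l$ matrices, $k\ge l$, and fix $e\in V$ with $e^Te=1$. Put
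$$\{X,Y,Z\}=XY^TZ+ZY^TX,\qquad X*Y=d(X)Y,\qquad X\circ Y=e\,s(X,Y),$$
where $d(X)=Xe^T-eX^T$ and $s(X,Y)=X^TY+Y^TX$. With $s=s(X,Y)$ and $q=Y^TX-X^TY$ we have
$$N(X,Y)Z=-Zs-ese^TZ,\qquad \Omega(X,Y)Z=eqe^TZ-Zq .$$
Multiplication on either side by a skew-symmetric matrix is a derivation, and multiplication by a symmetric
matrix is an antiderivation. This gives (b) and (c), while (a), (d) and (e) are immediate. The matrices $s$
and $q$ are invariant under the operators $a(Z)$. Hence (f) and (g) reduce to the identities
\begin{gather*}
d(eqe^TZ-Zq)=[eqe^T,d(Z)],\\
[d(Z),ese^T]=esZ^T+Zse^T-e\,s(es,Z)\,e^T,
\end{gather*}
which follow from $e^Te=1$. System \eqref{E} takes the form
$$U_t=U_3-3AU_2-3U_1e^TU_1+3A^2U_1,\qquad A=Ue^T-eU^T .$$
For $k=2$, $l=1$ this is the potential form of the coupled KdV--mKdV system of Kersten and Krasil'shchik
\cite{kk}. The case $l=1$ belongs to the class studied in \cite{tw}. For $k=l$, compare the non-Abelian
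systems in \cite{as}.

\item Let $V$ be the space of $k\times k$ matrices, and let $e$ be the matrix unit $e_{11}$. Let
$\mathcal RX$ be the strictly lower triangular part of $X$ minus its strictly upper triangular part. Put
$$\{X,Y,Z\}=XYZ+ZYX,\qquad X*Y=[\mathcal RX,Y],\qquad X\circ Y=2\tr(XY)\,e .$$
The modified Yang--Baxter equation for $\mathcal R$ gives $\Gamma(X,Y)=\ad[X,Y]$ and $\Omega=0$. Also,
$$Z*e=eZ+Ze-2\tr(eZ)\,e,\qquad N(X,Y)Z=-2\tr(XY)(eZ+Ze).$$
Identities (a)--(g) follow directly from these formulas. If $\circ$ is replaced by zero, the operations
remain admissible, and one obtains a system of the type constructed in \cite{gs}.
\end{enumerate}

\begin{thebibliography}{99}

\bibitem{as} V.\,E. Adler and V.\,V. Sokolov, Non-Abelian evolution systems with conservation laws,
arXiv:2008.09174.

\bibitem{gab} B. Gabai, D. Maz\'a\v c, A. Shieber, P. Vieira and Y. Zhou, No particle production in two
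dimensions: recursion relations and multi-Regge limit, \emph{J. High Energy Phys.} 2019, no.~2, 094.

\bibitem{gs} I.\,Z. Golubchik and V.\,V. Sokolov, Integrable equations on $\mathbb Z$-graded Lie algebras,
\emph{Theoret. and Math. Phys.} \textbf{112} (1997), 1097--1103.

\bibitem{kk} P. Kersten and J. Krasil'shchik, Complete integrability of the coupled KdV--mKdV system,
\emph{Adv. Stud. Pure Math.} \textbf{37} (2002), 151--171.

\bibitem{ow} P.\,J. Olver and J.\,P. Wang, Classification of integrable one-component systems on associative
algebras, \emph{Proc. London Math. Soc.} \textbf{81} (2000), 566--586.

\bibitem{ros} R.\,R. Rosales, Exact solutions of some nonlinear evolution equations,
\emph{Stud. Appl. Math.} \textbf{59} (1978), 117--151.

\bibitem{sw} J.\,A. Sanders and J.\,P. Wang, On the integrability of homogeneous scalar evolution equations,
\emph{J. Differential Equations} \textbf{147} (1998), 410--434.

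\bibitem{ss1} I.\,P. Shestakov and V.\,V. Sokolov, Triple Jordan systems and integrable models of mKdV-type,
arXiv:1804.06396.

\bibitem{ss2} I.\,P. Shestakov and V.\,V. Sokolov, Multi-component generalizations of mKdV equation and
nonassociative algebraic structures, \emph{J. Algebra Appl.} \textbf{20} (2021), no.~4; arXiv:1905.01016.

\bibitem{sv1} S.\,I. Svinolupov, On the analogues of the Burgers equation, \emph{Phys. Lett. A}
\textbf{135} (1989), 32--36.

\bibitem{sv2} S.\,I. Svinolupov, Jordan algebras and generalized Korteweg--de Vries equations,
\emph{Theoret. and Math. Phys.} \textbf{87} (1991), 611--620.

\bibitem{sv3} S.\,I. Svinolupov, Jordan algebras and integrable systems, \emph{Funct. Anal. Appl.}
\textbf{27} (1993), 257--265.

\bibitem{tw} T. Tsuchida and T. Wolf, Classification of polynomial integrable systems of mixed scalar and
vector evolution equations.~I, \emph{J. Phys. A} \textbf{38} (2005), 7691--7733.

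\bibitem{zs} V.\,E. Zakharov and E.\,I. Schulman, Degenerative dispersion laws, motion invariants and kinetic
equations, \emph{Physica D} \textbf{1} (1980), 192--202.

\end{thebibliography}

\end{document}
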